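\documentclass[11pt,oneside]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\FB}{^{\text{FB}}}
\newcommand{\IC}{^{\text{MIC}}}
\newcommand{\SB}{^{\text{SB}}}
\newcommand{\parfrac}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\shat}{\hat{s}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\ybar}{\overline{y}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Course design with AI: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
\citet{Davies} characterizes the optimal course for a student who can delegate to artificial intelligence (AI).
Its tasks become more and then less effort-intensive.
Better AI slows learning below a skill threshold, speeds learning above it, and raises the threshold.
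I give a short, self-contained proof of these results.
After a change of variable, the student's payoff is log-convex and his effort is log-concave.
The course's turning point and the skill threshold are then the points at which one decreasing function equals zero and two.
The same proof covers all strictly convex isoelastic effort costs.
\end{abstract}

\section{Introduction}

A student who hands his coursework to artificial intelligence (AI) obtains answers without practice.
\citet{Davies} studies how a teacher should design her course in response.
He shows that the optimal course has a turning point: tasks rely more and more on effort until the student reaches some skill level, and less and less afterwards.
He also shows that a second skill level separates the students who learn more when AI improves from those who learn less.

Davies obtains these two levels by separate arguments, and the second takes the most work.
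He introduces an auxiliary function, and computes its derivative and boundary limits to show that it has a unique root.
To learn how the root moves with AI quality, he derives a transcendental equation, differentiates it, and signs two cubic polynomials.

My contribution is a proof that makes these calculations unnecessary.
I show that the function that locates the turning point also locates the second threshold and determines how it moves.

\paragraph{Model overview.}

A teacher (she) assigns a sequence of tasks to a myopic student (he).
She chooses each task's ``effort intensity,'' which is the elasticity of output with respect to effort.
He either works, and gains skill in proportion to his effort, or delegates, and gains none.
She wants his final skill to be as high as possible.
Better AI raises his payoffs from both working and delegating.

\paragraph{Main results.}

Davies' central results are his Theorem~2, on the shape of the optimal course, and his Theorem~4, on AI quality.
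I prove both in full.
His Theorems~1 and~3 take only a few more lines, so I prove them too and keep his numbering.
The proofs use elementary calculus and invoke none of his lemmas.

There are two ideas.
The first is to index a task by the ratio~$w$ of the student's effort cost to his payoff.
His log payoff is convex in~$w$, with slope~$-h$, say.
His log squared effort is concave in~$w$, with slope~$m=1/w-h$.
Thus the teacher maximizes a concave function on an interval, whose right endpoint is the task that leaves the student indifferent to delegating.

The second idea is to follow the value~$\mu$ of~$m$ at that endpoint.
This value falls as skill rises, and the course turns when~$\mu=0$.
At the endpoint we have~$h>0$, and the elasticity of squared effort with respect to AI quality is
\[ \frac{2-\mu}{h}. \]
So the second threshold is where~$\mu=2$.
There~$1/w=2+h>2$, and this one inequality yields both the remaining bound on the threshold and the direction in which it moves.

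\paragraph{Related literature.}

The model and the four theorems are due to \citet{Davies}, whose proofs are the only earlier ones I know.
I reuse several of his ideas: optimizing one task at a time, taking the smaller of the first-best and the largest incentive-compatible intensities, differentiating the binding constraint, and holding tasks fixed to compare parameter values.
The expressions~$h$ and~$m$ occur in his derivatives, and~$2w$ occurs as an exponent in his discussion of AI quality.
What I add is the use of~$w$ as the choice variable, the resulting convexity and concavity, and the treatment of both thresholds through~$\mu$.%
\footnote{In my notation, Davies' auxiliary function is~$g=\eta(2-\mu)$, where~$\eta$ is the largest incentive-compatible effort intensity. He does not use this factorization.}
For Theorems~1--3, these additions shorten the steps of his outline.
For Theorem~4, they replace most of the argument.

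Rewriting an agency problem to make it convex is an old technique.
\citet{GrossmanHart} do so by choosing utilities instead of wages, and \citet{Zuo} does so for team production.
Other models also predict that AI affects learners differently according to their skill.
\citet{HuangVishnoi} show that more capable AI enlarges the basin of a low-skill equilibrium, and \citet{Aouad} show that AI can make the long-run skill distribution multimodal.
I use no results from these papers.

\paragraph{Roadmap.}

Section~\ref{sec:model} recalls the model and Section~\ref{sec:br} changes variables.
Section~\ref{sec:solution} derives the optimal courses.
Section~\ref{sec:complement} varies AI quality.
Section~\ref{sec:assumptions} relaxes the assumption of quadratic costs, and Section~\ref{sec:conclusion} sums up.
Proofs of the numbered results are in Appendix~\ref{app:proofs}.

\section{Model}
\label{sec:model}

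I include the AI quality parameter~$q>0$ from the start.
Davies' baseline model has~$q=1$ and his extension has~$q\ge1$.
Throughout, ``increasing'' and ``decreasing'' are meant strictly.

\paragraph{Working.}

Tasks are indexed by~$t\in\Tcal\equiv\{0,\ldots,T-1\}$, where~$T\ge2$.
A student with skill~$s>0$ who puts effort~$x\ge0$ into a task with effort intensity~$\eta\in(0,1]$ earns
\begin{equation}
    \label{eq:payoff}
    \pi(qx)^\eta s^{1-\eta}-\frac{x^2}{2}.
\end{equation}
Here~$\pi>0$ is the value he places on a unit of output.
Let~$x^*(s,\eta;q)$ be the effort that maximizes~\eqref{eq:payoff} and let~$u^*(s,\eta;q)$ be the maximum.

\paragraph{Delegation.}

Delegating earns~$\pi q\ybar$, where~$\ybar\ge0$.
The student works exactly when
\begin{equation}
    \label{eq:ic}
    u^*(s,\eta;q)\ge\pi q\ybar. \tag{IC}
\end{equation}

\paragraph{Skill.}

Fix~$r>0$.
Let~$\Delta(s,\eta)$ equal~$r\,x^*(s,\eta;q)$ if~\eqref{eq:ic} holds and zero if it fails.
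Skill starts at~$s_0>0$ and evolves according to~$s_{t+1}=s_t+\Delta(s_t,\eta_t)$.

\paragraph{Teacher's problem.}

A course is a sequence~$(\eta_t)_{t\in\Tcal}$ in~$(0,1]$.
It is optimal if it solves
\begin{equation}
    \label{eq:problem}
    \max_{(\eta_t)_{t\in\Tcal}}\,(s_T-s_0). \tag{P}
\end{equation}

\section{Best-responses}
\label{sec:br}

I index tasks by
\[ w\equiv\frac{\eta}{2-\eta},\qquad\text{so that}\qquad\eta=\frac{2w}{1+w}. \]
This is an increasing bijection of~$(0,1]$ onto itself, so monotonicity statements pass between~$w$ and~$\eta$.
I use the same superscripts for corresponding values of the two.
Write~$X(w,s,q)$ and~$U(w,s,q)$ for the best-response effort~$x^*$ and payoff~$u^*$, and define
\[ h(w,s,q)\equiv\log\frac{s}{\pi\eta q^2}
    \qquad\text{and}\qquad
    m(w,s,q)\equiv\frac1w-h(w,s,q). \]
The subscripts~$w$, $s$, and~$q$ denote partial derivatives.

\begin{lemma}[Best-responses]
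    \label{lem:br}
    We have
    \begin{equation}
        \label{eq:br}
        X^2=2wU=(\pi\eta)^{1+w}q^{2w}s^{1-w}.
    \end{equation}
    \begin{enumerate}
        \item[(i)]
        $\log U$ is strictly convex in~$w$, with slope~$-h$.
        Also,~$U\to\pi s$ as~$w\to0$, and~$U=\pi^2q^2/2$ at~$w=1$.

        \item[(ii)]
        $\log X^2$ is strictly concave in~$w$, with slope~$m$.
        This slope satisfies~$m_w<0$, $m_s<0$, and~$m_q>0$.
        It tends to~$\infty$ as~$w\to0$ and to~$-\infty$ as~$s\to\infty$.
    \end{enumerate}
\end{lemma}

The first equality in~\eqref{eq:br} says that~$w$ is the ratio of the effort cost~$X^2/2$ to the payoff~$U$.
Intuitively, the teacher is like a monopolist who sets a price~$w$, faces demand~$U$, and maximizes revenue~$wU$.
The incentive constraint obliges her to sell a minimum quantity, and~$m$ is her marginal log revenue.

\section{Optimal courses}
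\label{sec:solution}

Extra skill never hurts later learning, so the teacher can design one task at a time.

\begin{lemma}[Task-by-task design]
    \label{lem:greedy}
    Suppose~$\Delta(s,\cdot)$ has a unique maximizer~$\eta^\circ(s)$ for every~$s\ge s_0$.
    Then~\eqref{eq:problem} has exactly one solution, which sets~$\eta_t=\eta^\circ(s_t)$ for all~$t\in\Tcal$.
\end{lemma}

\subsection{First-best courses}
\label{sec:fb}

By Lemma~\ref{lem:br}(ii), effort~$X$ has a unique maximizer~$w\FB(s,q)\in(0,1]$, and
\begin{equation}
    \label{eq:sign}
    m(w,s,q)\ \text{has the sign of}\ w\FB(s,q)-w\quad\text{for all}\ w\in(0,1).
\end{equation}
Since~$m(1,s,q)=\log(\pi eq^2/s)$, we have~$w\FB=1$ when~$s\le\pi eq^2$.
At larger~$s$, the maximizer is the zero of~$m$ in~$(0,1)$, which is decreasing in~$s$ because~$m_w<0$ and~$m_s<0$.

\begin{theorem}[First-best courses]
    \label{thm:fb}
    If~$\ybar=0$, then the unique optimal course is given by~$\eta_t=\eta\FB(s_t,q)$.
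    For some~$t\FB\in\Tcal\cup\{T\}$, its intensities equal one before~$t\FB$ and are decreasing on~$\{t\FB,\ldots,T-1\}$.
\end{theorem}

\subsection{Second-best courses}

\subsubsection{Parameter restrictions}
\label{sec:restrictions}

Davies assumes that, at the initial skill level, the student would delegate the first-best task but strictly prefers to work on some other task:
\begin{gather}
    U\bigl(w\FB(s_0,q),s_0,q\bigr)<\pi q\ybar, \label{eq:sb} \tag{SB} \\
    \sup_{w\in(0,1]}U(w,s_0,q)>\pi q\ybar. \label{eq:nd} \tag{ND}
\end{gather}
Moving from~$w=1$ to~$w\FB$ weakly raises~$X$ and weakly lowers~$w$, so it weakly raises~$U=X^2/(2w)$.
Hence~\eqref{eq:sb} implies~$\pi^2q^2/2<\pi q\ybar$.
Lemma~\ref{lem:br}(i) gives~$U(w,s_0,q)\le\max\{\pi s_0,\pi^2q^2/2\}$, so~\eqref{eq:nd} then implies~$s_0>q\ybar$.
It therefore suffices to work on the open set
\[ D\equiv\left\{(s,q)\in(0,\infty)^2:\frac{\pi^2q^2}{2}<\pi q\ybar<\pi s\right\}. \]

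\subsubsection{Incentive compatibility}

On~$D$, the log-convex function~$U$ starts above the delegation payoff and ends below it.
So it crosses that payoff once, with negative slope.

\begin{lemma}[Incentive-compatible tasks]
    \label{lem:ic}
    There is a smooth function~$w\IC:D\to(0,1)$ such that~\eqref{eq:ic} holds exactly when~$w\le w\IC(s,q)$.
    At~$w=w\IC$ we have~$U=\pi q\ybar$, $h>0$,
    \begin{equation}
        \label{eq:ic-derivatives}
        s\,w\IC_s=\frac{1-w}{h},
        \qquad\text{and}\qquad
        q\,w\IC_q=\frac{2w-1}{h}.
    \end{equation}
    Also,~$w\IC\to0$ as~$s\downarrow q\ybar$, and~$w\IC<1/2$ exactly when~$s<s^\dag\equiv27\ybar^2/(8\pi)$.
\end{lemma}

\subsubsection{Optimal effort intensities}

The teacher's marginal return at the maximum incentive-compatible intensity is
\[ \mu(s,q)\equiv m\bigl(w\IC(s,q),s,q\bigr). \]
Higher skill lowers~$\mu$ directly, and lowers it again by raising~$w\IC$.
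The incentive constraint distorts her choice for as long as~$\mu$ is positive.

\begin{lemma}[Second-best tasks]
    \label{lem:sb}
    On~$D$ we have~$\mu_s<0$, and~$\mu(\cdot,q)$ maps~$(q\ybar,\infty)$ onto~$\mathbb{R}$.
    Let~$\shat(q)$ be its zero.
    The first-best task violates~\eqref{eq:ic} exactly when~$s<\shat(q)$, and the unique task that maximizes~$\Delta$ is
    \begin{equation}
        \label{eq:sb-task}
        w\SB(s,q)\equiv\min\{w\IC,w\FB\}=\begin{cases}
            w\IC & \text{if}\ \mu\ge0,\ \text{that is,}\ s\le\shat(q) \\
            w\FB & \text{if}\ \mu\le0,\ \text{that is,}\ s\ge\shat(q).
        \end{cases}
    \end{equation}
    It is increasing in~$s$ on~$(q\ybar,\shat(q)]$ and decreasing in~$s$ on~$[\shat(q),\infty)$.
\end{lemma}

Skill rises from each task to the next, so the course inherits this shape.

\begin{theorem}[Second-best courses]
    \label{thm:sb}
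    Under~\eqref{eq:sb} and~\eqref{eq:nd}, the unique optimal course is given by~$\eta_t=\eta\SB(s_t,q)$.
    For some~$t\SB\in\Tcal$, its intensities are increasing on~$\{0,\ldots,t\SB\}$ and decreasing on~$\{t\SB+1,\ldots,T-1\}$.
\end{theorem}

\subsection{Second-best skill gains}

A teacher whose circumstances improve can always reuse her old course.
This observation gives the comparative statics of her objective.

\begin{theorem}[Overall skill gain]
    \label{thm:gain}
    On the set of parameters satisfying~\eqref{eq:sb} and~\eqref{eq:nd}, the optimal gain~$s_T-s_0$ is increasing in each of~$s_0$, $\pi$, and~$r$, and is decreasing in~$\ybar$.
\end{theorem}

\section{Complementary AI}
\label{sec:complement}

Now let AI quality vary, and consider the second-best effort
\[ x\SB(s,q)\equiv X\bigl(w\SB(s,q),s,q\bigr). \]
I call this effort increasing (decreasing) in~$q$ at~$(s,q)$ if~$x\SB(s,\cdot)$ is increasing (decreasing) on an open interval containing~$q$.

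\begin{theorem}[Second-best efforts and AI quality]
    \label{thm:quality}
    Under~\eqref{eq:sb}, there is exactly one threshold
    \[ s^\ddag(q)\in\bigl(q\ybar,\,\min\{s^\dag,\shat(q)\}\bigr) \]
    such that~$x\SB$ is decreasing in~$q$ wherever~$q\ybar<s<s^\ddag(q)$ and increasing in~$q$ wherever~$s>s^\ddag(q)$.
    This threshold is an increasing function of~$q$.
\end{theorem}

The threshold is the solution to~$\mu(s,q)=2$.
To see informally why it rises with~$q$, note that a binding constraint makes squared effort proportional to~$q\,w\IC$.
At the threshold, effort is stationary in~$q$, so~$w\IC$ must be falling.
A higher~$q$ and a lower~$w$ both raise the marginal return~$m$.
More skill is then needed to bring that return back down to two.%
\footnote{Davies also states, outside his four theorems, that~$\shat$ is increasing in~$q$.
This too can be read from~$\mu$.
Where~$\mu=0$ we have~$h=1/w$, so~\eqref{eq:ic-derivatives} and~$m_w=-1/(w^2(1+w))$ give~$q\mu_q=2-(2w-1)/(w(1+w))>0$.
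Hence~$\shat'(q)=-\mu_q/\mu_s>0$.}

\section{Discussion of modeling assumptions}
\label{sec:assumptions}

The number two in the equation~$\mu=2$ is the exponent of the effort cost.
Davies considers other exponents for first-best courses only.
The present proof carries all four theorems over to them.

\begin{proposition}[Isoelastic costs]
    \label{prop:costs}
    Replace the cost~$x^2/2$ in~\eqref{eq:payoff} by~$x^k/k$, where~$k>1$.
    Then Theorems~\ref{thm:fb}--\ref{thm:quality} hold for the resulting first- and second-best tasks, with~$s^\dag=(1+1/k)^{k+1}\,\ybar^k/\pi$.
\end{proposition}

Cobb-Douglas production matters more, because it yields the product formula~\eqref{eq:br}.
I make no claims about other production functions.

\section{Conclusion}
\label{sec:conclusion}

In Davies' model, the teacher's marginal return~$\mu$ at the incentive constraint falls as the student gains skill, and it divides skill levels into three ranges.
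If~$\mu>2$, then she distorts tasks and better AI slows learning.
If~$0<\mu<2$, then she still distorts tasks but better AI speeds learning.
If~$\mu\le0$, then she assigns first-best tasks and better AI again speeds learning.
The shape of the optimal course and the effects of AI quality both follow from this division.

\appendix

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:br}}

The payoff~\eqref{eq:payoff} is strictly concave in~$x$, so it is maximized by the positive solution of the first-order condition~$X^2=\pi\eta(qX)^\eta s^{1-\eta}$.
Hence~$U=X^2/\eta-X^2/2=X^2/(2w)$.
The condition also reads~$X^{2-\eta}=\pi\eta q^\eta s^{1-\eta}$, and raising this to the power~$2/(2-\eta)=1+w$ gives~\eqref{eq:br}.

Since~$d\log\eta/dw=1/(w(1+w))$, equation~\eqref{eq:br} gives
\[ \parfrac{\log X^2}{w}=\frac1w+\log\frac{\pi\eta q^2}{s}=m
    \qquad\text{and}\qquad
    \parfrac{\log U}{w}=m-\frac1w=-h. \]
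The second derivatives are
\[ m_w=-\frac{1}{w^2(1+w)}<0
    \qquad\text{and}\qquad
    -h_w=\frac{1}{w(1+w)}>0. \]
The remaining claims can be read from
\[ U=\frac{\pi s}{1+w}\left(\frac{\pi\eta q^2}{s}\right)^w
    \qquad\text{and}\qquad
    m=\frac{1+w\log\eta}{w}+\log\frac{\pi q^2}{s}, \]
because~$w\log\eta\to0$ as~$w\to0$.
\qed

\subsection{Proof of Lemma~\ref{lem:greedy}}

By~\eqref{eq:br}, both~$X$ and~$U$ are non-decreasing in~$s$, and hence so is~$\Delta$.
Thus~$F(s)\equiv s+\max_\eta\Delta(s,\eta)$ is increasing on~$[s_0,\infty)$.
Every course satisfies~$s_{t+1}\le F(s_t)$, with equality exactly when~$\eta_t=\eta^\circ(s_t)$.
By induction,~$s_T$ is at most the~$T$th iterate of~$F$ at~$s_0$, with equality exactly when~$\eta_t=\eta^\circ(s_t)$ for all~$t$.
\qed

\subsection{Proof of Theorem~\ref{thm:fb}}

If~$\ybar=0$, then~\eqref{eq:ic} always holds.
So Lemma~\ref{lem:greedy} applies with~$\eta^\circ=\eta\FB$, and~$s_t$ is increasing in~$t$.
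Take~$t\FB$ to be the first~$t\in\Tcal$ with~$s_t>\pi eq^2$, or~$T$ if there is none.
\qed

\subsection{Proof of Lemma~\ref{lem:ic}}

Let~$(s,q)\in D$.
By the endpoint values in Lemma~\ref{lem:br}(i), we have~$U=\pi q\ybar$ at some~$w\IC\in(0,1)$.
The chord of~$\log U$ from~$w\IC$ to~$1$ slopes down, so by convexity the tangent at~$w\IC$ does too.
That is,~$h>0$ there.
The chord shows that~$U<\pi q\ybar$ to the right of~$w\IC$, and the tangent shows that~$U>\pi q\ybar$ to the left.

Since~$h\ne0$, the implicit function theorem makes~$w\IC$ smooth.
Differentiating~$\log U=\log(\pi q\ybar)$ with the help of~\eqref{eq:br} gives
\[ -h\,dw+(1-w)\,d\log s+2w\,d\log q=d\log q, \]
which is~\eqref{eq:ic-derivatives}.

For each~$w\in(0,1)$, Lemma~\ref{lem:br}(i) gives~$U(w,q\ybar,q)<\pi q\ybar$.
So~$w$ violates~\eqref{eq:ic} for all~$s$ near~$q\ybar$, which proves that~$w\IC\to0$.
Finally,~$w\IC<1/2$ exactly when~$U(1/2,s,q)=(2\pi/3)^{3/2}q\sqrt{s}$ is less than~$\pi q\ybar$, that is, when~$s<s^\dag$.
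\qed

\subsection{Proof of Lemma~\ref{lem:sb}}

Equation~\eqref{eq:ic-derivatives} gives~$w\IC_s>0$, so~$\mu_s=m_w\,w\IC_s+m_s<0$.
Fix~$s'>q\ybar$.
By Lemmas~\ref{lem:br}(ii) and~\ref{lem:ic},
\begin{align*}
    \mu(s,q)&\ge m\bigl(w\IC(s,q),s',q\bigr)\to\infty && \text{as}\ s\downarrow q\ybar, \\
    \mu(s,q)&\le m\bigl(w\IC(s',q),s,q\bigr)\to-\infty && \text{as}\ s\to\infty.
\end{align*}
So~$\mu(\cdot,q)$ takes every real value exactly once.

The increment~$\Delta$ equals~$rX>0$ on~$(0,w\IC]$ and zero elsewhere.
As~$X$ is strictly log-concave, the unique maximizer of~$\Delta$ is~$\min\{w\IC,w\FB\}$.
By~\eqref{eq:sign},~$\mu$ has the sign of~$w\FB-w\IC$.
This gives~\eqref{eq:sb-task} and shows that~$w\FB$ violates~\eqref{eq:ic} exactly when~$s<\shat(q)$.
The first branch of~\eqref{eq:sb-task} is increasing in~$s$ because~$w\IC_s>0$.
On the second branch~$w\FB\le w\IC<1$, so~$w\FB$ is decreasing in~$s$ by Section~\ref{sec:fb}.
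\qed

\subsection{Proof of Theorem~\ref{thm:sb}}

By Section~\ref{sec:restrictions}, we have~$(s,q)\in D$ for all~$s\ge s_0$.
So Lemmas~\ref{lem:greedy} and~\ref{lem:sb} identify the unique optimal course as~$\eta_t=\eta\SB(s_t,q)$.
The student works on every task, so~$s_t$ is increasing in~$t$.
Condition~\eqref{eq:sb} says that~$s_0<\shat(q)$.
Take~$t\SB$ to be the last~$t\in\Tcal$ with~$s_t<\shat(q)$, and apply the final claim of Lemma~\ref{lem:sb}.
\qed

\subsection{Proof of Theorem~\ref{thm:gain}}

Take the optimal course, whose first task is~$w_0=w\IC(s_0,q)<w\FB(s_0,q)$.
Hold its intensities fixed while raising one of~$s_0$, $\pi$, and~$r$, or lowering~$\ybar$.
By~\eqref{eq:br}, both~$X$ and~$U/\pi$ are non-decreasing in~$s$ and~$\pi$, and~\eqref{eq:ic} reads~$U/\pi\ge q\ybar$.
So, by induction on~$t$, the student reaches each task with at least as much skill as before, works on it, and gains at least as much from it.

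If~$s_0$, $\pi$, or~$r$ rose, then the first increment~$rX$ is strictly larger, by~\eqref{eq:br} and~$w_0<1$.
If~$\ybar$ fell, then~$w_0$ now satisfies~\eqref{eq:ic} strictly, so it lies below both~$w\IC$ and~$w\FB$.
The old course is then not optimal, by Theorem~\ref{thm:sb}.
In either case the optimal gain rises strictly.
\qed

\subsection{Proof of Theorem~\ref{thm:quality}}

By Section~\ref{sec:restrictions}, we have~$(s,q)\in D$ for all~$s>q\ybar$.
Use Lemma~\ref{lem:sb} to define~$s^\ddag(q)$ by~$\mu(s^\ddag(q),q)=2$.
Since~$\mu$ is decreasing in~$s$ and vanishes at~$\shat(q)$, we have~$q\ybar<s^\ddag(q)<\shat(q)$.
In what follows,~$w$ and~$h$ are evaluated at the task~$w\IC$.

At~$s=s^\ddag(q)$ we have~$1/w=2+h>2$, so~$w<1/2$.
Lemma~\ref{lem:ic} then gives~$s^\ddag(q)<s^\dag$ and~$w\IC_q<0$.
Hence~$\mu_q=m_w\,w\IC_q+m_q>0$ there, and the implicit function theorem gives
\[ \frac{ds^\ddag}{dq}=-\frac{\mu_q}{\mu_s}>0. \]

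It remains to sign the effect of~$q$ on effort.
By~\eqref{eq:sb-task}, the effort~$x\SB$ equals~$x\IC\equiv X(w\IC,s,q)$ where~$\mu\ge0$, and equals~$x\FB\equiv\max_{v\in(0,1]}X(v,s,q)$ where~$\mu\le0$.
The latter is increasing in~$q$ because, by~\eqref{eq:br}, each~$X(v,s,q)$ is.
The former satisfies~$(x\IC)^2=2w\pi q\ybar$, so~\eqref{eq:ic-derivatives} gives
\begin{equation}
    \label{eq:key}
    \parfrac{\log\bigl((x\IC)^2\bigr)}{\log q}=1+\frac{2w-1}{wh}=\frac{2-\mu}{h}
\end{equation}
throughout~$D$.
Thus~$x\SB$ is decreasing in~$q$ where~$\mu>2$, that is, where~$s<s^\ddag(q)$.
On any interval of qualities where~$\mu<2$, both~$x\IC$ and~$x\FB$ are increasing in~$q$.
So is~$x\SB$, because between two qualities at which~$\mu$ has opposite signs lies one at which~$\mu=0$ and~$x\IC=x\FB$.
This covers all~$s>s^\ddag(q)$.
No other threshold works, since effort cannot be both increasing and decreasing at the same point.
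\qed

\subsection{Proof of Proposition~\ref{prop:costs}}

Put~$w\equiv\eta/(k-\eta)$, which ranges over~$(0,\overline{w}]$ with~$\overline{w}\equiv1/(k-1)$.
The first-order condition now gives
\[ X^k=kwU=(\pi\eta)^{1+w}q^{kw}s^{1-(k-1)w}. \]
Put~$h\equiv\log(s^{k-1}/(\pi\eta q^k))$ and~$m\equiv1/w-h$.
We still have~$d\log\eta/dw=1/(w(1+w))$.
So Lemma~\ref{lem:br}(i)--(ii) hold with~$X^k$ in place of~$X^2$, the endpoint~$\overline{w}$ in place of~$1$, and the endpoint payoff~$(1-1/k)(\pi q)^{k/(k-1)}$ in place of~$\pi^2q^2/2$.
Make these replacements throughout, including in the definition of~$D$.
The first-best cutoff~$\pi eq^2$ becomes~$e(\pi q^k)^{1/(k-1)}$, and~\eqref{eq:ic-derivatives} and~\eqref{eq:key} become
\[ s\,w\IC_s=\frac{1-(k-1)w}{h}>0,
    \qquad
    q\,w\IC_q=\frac{kw-1}{h},
    \qquad
    \parfrac{\log\bigl((x\IC)^k\bigr)}{\log q}=\frac{k-\mu}{h}. \]
Define~$s^\ddag(q)$ by~$\mu=k$, where~$1/w=k+h>k$.
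We have~$w\IC<1/k$ exactly when
\[ U(1/k,s,q)=\left(\frac{\pi k}{k+1}\right)^{1+1/k}q\,s^{1/k}<\pi q\ybar, \]
that is, when~$s<s^\dag$.
Every other step of the proofs above is unchanged.
\qed

\end{document}
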